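\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Wmod}{\textup{-Wmod}}
\newcommand{\fmod}{\textup{-mod}}

\begin{document}
\title[Whittaker equivalences via an Euler operator]{Whittaker Equivalences
for Takiff Superalgebras and Finite Supersymmetric $W$-algebras via an Euler
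Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mf s$ be a basic classical Lie superalgebra and $\g$ the central
extension of $\mf s\otimes\Lambda(\theta)$. Chen, Cheng and Suh related
Whittaker $\g$-modules at non-zero level to Whittaker $\mf s$-modules and to
modules over a principal finite supersymmetric $W$-algebra. We give a short
proof of both results. It rests on one lemma: a quadratic Euler operator is
diagonalizable on Whittaker modules, and its kernel is the space of Whittaker
vectors. An inner automorphism of $\g$ accounts for the shift of the character.
When $\mf s$ has even rank, we obtain the equivalences exactly as they were
stated. When the rank is odd, we show that the stated functors are not
equivalences, and we prove that adjoining one Clifford generator repairs them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

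\subsection{Motivation}
The study of Whittaker modules goes back to Kostant \cite{Ko78}. They are tied
to finite $W$-algebras by Skryabin's theorem \cite{Skr}, according to which
taking Whittaker vectors is an equivalence of categories. Skryabin's proof is a
triangularity argument on PBW monomials. Gan and Ginzburg \cite{GG02} gave a
proof by Lie algebra cohomology and the geometry of Slodowy slices. Losev
\cite{Los10} gave another by decomposing a completed enveloping algebra, and
his method has been extended to superalgebras in \cite{SX20,CC25}.

Chen, Cheng and Suh \cite{CCS} developed a supersymmetric (SUSY) counterpart of
this theory. There a basic classical Lie superalgebra $\mf s$ is replaced by a
central extension $\g$ of the Takiff superalgebra $\mf s\otimes\Lambda(\theta)$,
with $\theta$ odd. The resulting finite SUSY $W$-algebras are, in the principal
case, the Zhu algebras of affine SUSY $W$-algebras \cite{GSS25}. The two main
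theorems of \cite{CCS} reduce the representation theory on the SUSY side to
that of $\mf s$. Their proofs use root vector computations in a twisted Fock
space and an adaptation of Skryabin's argument. Our purpose is to give a
shorter proof, which needs little beyond the PBW theorem.

\subsection{Description of results}
\subsubsection{}\label{sect::results}
Fix a triangular decomposition $\mf s=\mf n^-\oplus\h\oplus\mf n$, with set of
odd simple roots $\Delta_\ob$, and a non-zero scalar $c$. Write
$\ov x=x\otimes\theta$ and $\hat{\mf n}=\mf n\oplus\ov{\mf n}$, and let $z$ be
the central element of $\g$. Let $\chi$ be a character of $\hat{\mf n}_\oa$, and
let $\eta$ be its restriction to $\mf n_\ob\otimes\theta$. Following
\cite{CCS}, for a root vector $X\in\mf n_\oa$ put
\begin{equation}\label{eq::zeta}
\zeta_\chi(X)=\chi(X)-\frac{(\alpha_1|\alpha_2)}{c}\,
\chi(\ov{X_1})\chi(\ov{X_2})
\end{equation}
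if $X=[X_1,X_2]$ with $X_i\in\mf s^{\alpha_i}$ and $\alpha_i\in\Delta_\ob$, and
put $\zeta_\chi(X)=\chi(X)$ otherwise.

The objects of $\g\Wmod^\chi_c$ are the finitely generated $\g$-modules on which
$z=c$ and every $x-\chi(x)$, $x\in\hat{\mf n}_\oa$, is locally nilpotent. For a
character $\zeta$ of $\mf n_\oa$, the objects of $\mf s\Wmod^\zeta$ are the
finitely generated $\mf s$-modules on which every $x-\zeta(x)$,
$x\in\mf n_\oa$, is locally nilpotent. Set
\[
\mc C=\begin{cases}\C&\text{if $\dim\h$ is even},\\
\C[\xi]/(\xi^2-1),\ \xi\text{ odd},&\text{if $\dim\h$ is odd}.\end{cases}
\]
Let $\mf s\Wmod^\zeta_{\mc C}$ be the category of $U(\mf s)\otimes\mc C$-modules
whose restriction to $\mf s$ lies in $\mf s\Wmod^\zeta$. The twisted Fock space
of \cite{CCS} factors as $\mf F^\eta_c=\mc C\otimes\mf P^\eta_c$; see Section
\ref{sect::Whit}. For every $U(\mf s)\otimes\mc C$-module $V$, the space
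$V\otimes\mf P^\eta_c$ is a $\g$-module, and for every $\mf s$-module $N$ we have
\begin{equation}\label{eq::factor}
N\otimes\mf F_c^\eta=(N\otimes\mc C)\otimes\mf P_c^\eta .
\end{equation}

\begin{thm}\label{thm::1}
For every character $\chi$ of $\hat{\mf n}_\oa$ and every $c\ne0$, the functor
\[
\_\otimes\mf P_c^\eta:\ \mf s\Wmod^{\zeta_\chi}_{\mc C}\longrightarrow
\g\Wmod^\chi_c
\]
is an equivalence. Furthermore:
\begin{enumerate}[\upshape(a)]
\item The functor
$\_\otimes\mf F^\eta_c:\mf s\Wmod^{\zeta_\chi}\to\g\Wmod^\chi_c$ is an
equivalence if $\dim\h$ is even. It is not full if $\dim\h$ is odd.
\item If $\chi(\mf n_\oa)=0$, then $\g\Wmod^\chi_c$ and $\g\Wmod^\chi_{c'}$ are
equivalent for all $c,c'\neq0$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1]{CCS}, with a necessary correction in odd rank. (We use
the numbering of the arXiv version of October 2024.) That theorem asserts that
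$\_\otimes\mf F_c^\eta$ is an equivalence in every rank. Its proof uses that
$\mf F_c^\eta$ has only scalar endomorphisms, in the evaluation isomorphism of
\cite[Proposition 16]{CCS}. In odd rank there is also an odd endomorphism.
Identifying a module with its parity shift does not remove the problem, as the
example in Subsection \ref{sect::ex} shows.

\subsubsection{}
Let $e\in\mf s_\ob$ be the odd raising element of a subalgebra
$\mf{osp}(1|2)\subseteq\mf s$. It determines a subalgebra $\mf m\subset\g$, a
character $\chi^e$ of $\mf m$, the finite SUSY $W$-algebra
$\mc{SW}_c(\mf s,e)$, and a functor $\Wh$ of Whittaker vectors; see Subsection
\ref{sect::SUSY}. If $e$ is principal, then $\mf m=\hat{\mf n}$ for a suitable
triangular decomposition, and we take $\chi=\chi^e|_{\hat{\mf n}_\oa}$. We write
$\mc{SW}_c(\mf s,e)\fmod$ for the category of finitely generated modules.

\begin{thm}\label{thm::2}
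If $e$ is principal and $c\neq0$, then
\[
\Wh\circ(\_\otimes\mf P^\eta_c):\ \mf s\Wmod^{\zeta_\chi}_{\mc C}
\longrightarrow\mc{SW}_c(\mf s,e)\fmod
\]
is an equivalence. The functor $\Wh\circ(\_\otimes\mf F^\eta_c)$ on
$\mf s\Wmod^{\zeta_\chi}$ is an equivalence if and only if $\dim\h$ is even.
\end{thm}

This is \cite[Theorem 2]{CCS}, with the same correction.

\subsubsection{}
The proof has three ingredients.

The first is the Euler operator of Lemma \ref{lem::Euler}. It makes the
exactness of $\Wh$ evident, and the equivalence then follows formally. Applied
once, it describes the Whittaker modules of a Weyl--Clifford superalgebra.
Applied again, it gives the Skryabin type theorem of \cite{CCS} in full
generality and replaces the appendix of that paper. The idea is borrowed from
the usual proof of Kashiwara's equivalence \cite[Section 1.6]{HTT08}. What makes
it work here is the choice of the weight $2k+1$ for elements of degree $k$. This
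merges the two statistics in Skryabin's ordering of monomials, degree and
length, into one filtration. We are not aware of an earlier proof of Skryabin's
theorem along these lines.

The second is the factorization of $U(\g)/(z-c)$ into $U(\mf s)$ and a
Weyl--Clifford superalgebra. This is the known decoupling of free fermions of
Kac and Todorov \cite{KT85}; see also \cite{Ch93} and, for quadratic Lie
algebras, \cite{AM00}. Its quadratic formula appears in \cite[Lemma 8]{CCS}. We
include a short proof.

The third is an inner automorphism of $\g$ that carries $\chi$ to a character
with $\eta=0$. It produces $\zeta_\chi$, and it replaces the Fock space
computation of \cite[Lemma 14]{CCS}.

\subsubsection{}
Section \ref{sect::pre} fixes notation and treats the Euler operator. Theorem
\ref{thm::1} is proved in Section \ref{sect::Whit}, and Theorem \ref{thm::2} in
Section \ref{sect::W}. No result of \cite{CCS} is used.

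\section{Preliminary}\label{sect::pre}
We work over $\C$. Modules are $\Z_2$-graded, $p$ denotes parity, and $\Pi$ is
the parity shift. Brackets and tensor products obey the sign rule. Morphisms in
our categories are even. Since our functors commute with $\Pi$, the
equivalences persist if odd morphisms are admitted.

\subsection{Basic classical Lie superalgebras}\label{sect::basic}
Let $\mf s$ be one of $\mf{gl}(m|n)$, $\mf{sl}(m|n)$, $\mf{psl}(n|n)$,
$\mf{osp}(m|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$, with an even non-degenerate
invariant supersymmetric form $(\_|\_)$. We use the following standard facts
\cite{K77,CW12}. The Cartan subalgebra $\h$ is even. The form pairs $\mf n$
perfectly with $\mf n^-$, and $\mf n^\perp=\h\oplus\mf n$. The simple root
vectors generate $\mf n$, and even root spaces are one-dimensional. Some
automorphism of $\mf s$ acts as $-1$ on $\h$. Some $H_0\in\h$ satisfies
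$\operatorname{Re}\alpha(H_0)>0$ for all positive roots $\alpha$. We define
$h_\alpha\in\h$ by $(h_\alpha|H)=\alpha(H)$ for $H\in\h$, so that
$(\alpha|\beta)=\beta(h_\alpha)$.

\subsection{Central extensions}
The Lie superalgebra $\g=\mf s\oplus\ov{\mf s}\oplus\C z$ contains $\mf s$ as a
subalgebra, $z$ is even and central, $p(\ov x)=p(x)+\ob$, and
\begin{equation}\label{eq::bracket}
[x,\ov y]=\ov{[x,y]},\qquad[\ov x,y]=(-1)^{p(y)}\ov{[x,y]},\qquad
[\ov x,\ov y]=(-1)^{p(y)}(x|y)z
\end{equation}
for $x,y\in\mf s$. Let $\mf c$ be the ideal $\ov{\mf s}\oplus\C z$, and put
\[
U^c(\g)=U(\g)/(z-c),\qquad A=U(\mf c)/(z-c)\subset U^c(\g).
\]
In the Weyl--Clifford superalgebra $A$, the bracket of two elements of
$\ov{\mf s}$ is a scalar. This defines an even, non-degenerate,
$\mf s$-invariant form on $\ov{\mf s}$.

\subsection{The Euler operator}\label{sect::Euler}
Let $R$ be an associative superalgebra with $\Z_2$-graded subspaces $R_j$,
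$j\in\Z$, where $R_j=0$ for even $j$. Their sum need not be direct or equal to
$R$. Suppose we are given positive integers $w_1,\dots,w_m$ and homogeneous
elements $y_i\in R_{-w_i}$, $x_i\in R_{w_i}$ with $p(x_i)=p(y_i)$, such that:
\begin{enumerate}[(E1)]
\item for $j>0$, the space $R_{-j}$ is spanned by the $y_i$ with $w_i=j$;
\item $[R_i,R_j]\subseteq R_{i+j-1}+\delta_{i+j,0}\,\C$ for all $i,j\in\Z$;
\item $[y_i,x_j]\in\delta_{ij}+R_{w_j-w_i-1}$ for $1\le i,j\le m$.
\end{enumerate}
A \emph{word} is a product $y_{i_1}\cdots y_{i_r}$ with $r\ge0$, and its
\emph{weight} is $w_{i_1}+\dots+w_{i_r}$. For an $R$-module $M$, let $M_k$ be
the space of vectors killed by all words of weight greater than $k$. Thus
$M_k=0$ for $k<0$, and $\Wh(M):=M_0$ is the common kernel of the $y_i$. For
$k\geq0$,
\begin{equation}\label{eq::rec}
v\in M_k\iff y_iv\in M_{k-w_i}\ \text{ for all }i.
\end{equation}
We call $M$ \emph{smooth} if $M=\bigcup_kM_k$. Submodules, quotients and direct
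sums of smooth modules are smooth. By \eqref{eq::rec}, a non-zero smooth module
has $\Wh(M)\ne0$. Define the even element
\[
\Omega=\sum_{i=1}^m w_i\,x_iy_i\in R .
\]

\begin{lem}\label{lem::Euler}
For every $R$-module $M$ and all $j,k$, we have $R_jM_k\subseteq M_{k+j}$ and
$(\Omega-k)M_k\subseteq M_{k-1}$. Consequently, if $M$ is smooth, then $\Omega$
is diagonalizable on $M$ and $\ker\Omega=\Wh(M)$.
\end{lem}

\begin{proof}
The first inclusion is clear if $k<0$, and it follows from (E1) and
\eqref{eq::rec} if $j\le0$. For $j>0$ and $k\ge0$ we use induction on $j$ and,
for fixed $j$, on $k$. If $x\in R_j$ is homogeneous and $v\in M_k$, then
\[
y_ixv=\pm\,xy_iv+[y_i,x]v .
\]
The first term lies in $M_{k+j-w_i}$ by induction on $k$. By (E2) and induction
on $j$, the second lies in $M_{k+j-w_i-1}+\delta_{j,w_i}M_k$, which is contained
in $M_{k+j-w_i}$. Hence $xv\in M_{k+j}$ by \eqref{eq::rec}.

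It follows that $y_i$ and $x_i$ induce operators of degrees $-w_i$ and $w_i$ on
$\gr M=\bigoplus_kM_k/M_{k-1}$. By (E2) and (E3) these operators satisfy
$[y_i,y_j]=0$ and $[y_i,x_j]=\delta_{ij}$. Therefore $[y_i,\Omega]=w_iy_i$ on
$\gr M$. We show by induction that $\Omega$ acts as $k$ on $\gr_kM$. This is
clear for $k\le0$. For $k>0$ and $v\in\gr_kM$, the induction hypothesis gives
\[
y_i(\Omega-k)v=\bigl(\Omega-(k-w_i)\bigr)y_iv=0\quad\text{for all }i.
\]
By \eqref{eq::rec} for $k-1$, an element of $\gr_kM$ killed by all $y_i$ is
zero. So $(\Omega-k)v=0$, which is the second inclusion.

Thus $\Omega(\Omega-1)\cdots(\Omega-k)$ kills $M_k$, and $\Omega$ is
diagonalizable on a smooth module. It kills $M_0$. Conversely, if $v\in M_k$
with $k>0$ and $\Omega v=0$, then $kv\in M_{k-1}$. Repeating this gives
$v\in M_0$.
\end{proof}

Put $Q=R/\sum_iRy_i$ and $\mc W=\Wh(Q)$. The product of $R$ makes $\mc W$ a
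superalgebra, isomorphic to $\End_R(Q)^{\mathrm{op}}$. The functor $\Wh$ takes
$R$-modules to $\mc W$-modules, and $Q\otimes_{\mc W}\_$ is its left adjoint.

\begin{prop}\label{prop::Morita}
If $Q$ is smooth, then $\Wh$ is an equivalence from smooth $R$-modules to
$\mc W$-modules, with quasi-inverse $Q\otimes_{\mc W}\_$. Both functors
preserve finite generation.
\end{prop}

\begin{proof}
On smooth modules $\Wh$ is exact, since by Lemma \ref{lem::Euler} it is an
eigenspace of a diagonalizable operator. It commutes with $\Pi$ and with direct
sums. The rest is the usual Morita argument.

Each $Q\otimes_{\mc W}V$ is a quotient of a sum of copies of $Q$ and $\Pi Q$,
so it is smooth. The unit $V\to\Wh(Q\otimes_{\mc W}V)$ is an isomorphism for
free $V$. Both sides are right exact, so it is an isomorphism for all $V$.
Hence $\Wh$ sends the counit $Q\otimes_{\mc W}\Wh(M)\to M$ to an isomorphism.
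The kernel and cokernel of the counit are then smooth modules killed by $\Wh$,
so they vanish. Finally, the equivalence identifies lattices of submodules, and
a module is finitely generated exactly when it is not a directed union of
proper submodules.
\end{proof}

\section{Whittaker Modules}\label{sect::Whit}
In this section we factor $U^c(\g)$, prove Theorem \ref{thm::1} for $\eta=0$,
and reduce the general case to this one.

\subsection{The Fock space}\label{sect::Fock}
Choose homogeneous bases $\{v_j\}$ and $\{v^j\}$ of $\ov{\mf s}$ with
$[v_j,v^k]=\delta_{jk}$ in $A$, and define
\[
\gamma(s)=\tfrac12\sum_j[s,v^j]\,v_j\in A,\qquad s\in\mf s .
\]
If $(u^j|u_k)=\delta_{jk}$, one may take $v^j=\ov{u^j}$ and
$v_j=c^{-1}\ov{u_j}$. This gives the formula by which $\mf s$ acts on Fock
spaces in \cite{CCS}.

\begin{lem}\label{lem::split}
There is an isomorphism $U^c(\g)\cong U(\mf s)\otimes A$ given by
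$s\mapsto s\otimes1+1\otimes\gamma(s)$ and $v\mapsto1\otimes v$, for
$s\in\mf s$ and $v\in\ov{\mf s}$.
\end{lem}

\begin{proof}
Every $v\in\ov{\mf s}$ satisfies $v=\sum_j[v_j,v]v^j=\sum_j[v,v^j]v_j$.
Invariance of the form gives
$(-1)^{p(v_j)p(v)}[[s,v^j],v]=[[s,v],v^j]$. Hence
\[
[\gamma(s),v]=\tfrac12\sum_j[s,v^j]\,[v_j,v]
+\tfrac12\sum_j[[s,v],v^j]\,v_j=[s,v].
\]
So $\ad\gamma(s)=\ad s$ on $A$.

The isomorphism $\ov{\mf s}\otimes\ov{\mf s}\to\End(\ov{\mf s})$,
$v\otimes v'\mapsto v\,[v',\_]$, is $\mf s$-equivariant, and it sends
$\sum_j[s,v^j]\otimes v_j$ to $\ad s$. Multiplication
$\ov{\mf s}\otimes\ov{\mf s}\to A$ is also equivariant, and therefore so is
$\gamma$. Thus, for $s,t\in\mf s$,
\[
[\gamma(t),\gamma(s)]=[t,\gamma(s)]=\gamma([t,s]).
\]
These identities show that the stated map is a homomorphism. They also show
that $s\mapsto s-\gamma(s)$ is a Lie homomorphism $\mf s\to U^c(\g)$ whose image
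supercommutes with $A$. So $s\otimes1\mapsto s-\gamma(s)$,
$1\otimes v\mapsto v$ defines the inverse.
\end{proof}

In particular, every $A$-module $S$ is a $\g$-module, with $\mf s$ acting
through $\gamma$. If $N$ is an $\mf s$-module, regarded as a $\g$-module with
$\mf cN=0$, then the $U(\mf s)\otimes A$-module $N\otimes S$ is the tensor
product of these two $\g$-modules.

Write $\ov\h=J\oplus J'\oplus L$, where $J$ and $J'$ are isotropic and dual to
each other, and $L$ is orthogonal to both and has dimension at most one. Put
$I=\ov{\mf n}\oplus J$ and $I'=\ov{\mf n^-}\oplus J'$. These subspaces are
isotropic and dual to each other. The subalgebra of $A$ generated by $L$ is
$\mc C$. If $A'$ is the subalgebra generated by $I\oplus I'$, then
$A=\mc C\otimes A'$. Hence
\begin{equation}\label{eq::split}
U^c(\g)=B\otimes A',\qquad\text{where }B=U(\mf s)\otimes\mc C .
\end{equation}
Let $\mf P_c=A'/A'I$. It is the supersymmetric algebra $S(I')$, on which $I$
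acts by partial derivatives. The Fock space is
$\mf F_c=A/AI=\mc C\otimes\mf P_c$. By \eqref{eq::split}, $V\otimes\mf P_c$ is
a $\g$-module for every $B$-module $V$.

\begin{prop}\label{prop::untwisted}
Suppose that $\eta=0$, and put $\zeta=\chi|_{\mf n_\oa}$. Then
$\_\otimes\mf P_c:\mf s\Wmod^\zeta_{\mc C}\to\g\Wmod_c^\chi$ is an equivalence.
\end{prop}

\begin{proof}
Apply Subsection \ref{sect::Euler} to $R=B\otimes A'$, with $R_{-1}=I$,
$R_1=I'$, all other $R_j$ zero, and dual bases $y_i$, $x_i$. Here
$Q=B\otimes\mf P_c$ is smooth and $\mc W=B\otimes1$. By Proposition
\ref{prop::Morita}, the functor $V\mapsto Q\otimes_BV\cong V\otimes\mf P_c$ is
an equivalence from $B$-modules to smooth $U^c(\g)$-modules, and it respects
finite generation. The elements of $I$ supercommute, so a module is smooth
exactly when the elements of $I_\oa=\mf n_\ob\otimes\theta$ act locally
nilpotently on it.

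It remains to compare the conditions on $X\in\mf n_\oa$. On $V\otimes\mf P_c$,
the element $X-\zeta(X)$ acts as the sum of the commuting operators
$(X-\zeta(X))\otimes1$ and $\gamma(X)$. Grade $V\otimes\mf P_c$ by the real part
of the $\ad H_0$-weight on $S(I')$. All degrees are at most $0$, and $\mc C$
preserves the degree. Since $\gamma$ is equivariant, $\gamma(X)$ is a finite sum
of operators of positive degree, so it is locally nilpotent. Hence
$X-\zeta(X)$ is locally nilpotent on $V\otimes\mf P_c$ if and only if it is
locally nilpotent on $V$.
\end{proof}

\subsection{Changing the character}
Now let $\chi$ be arbitrary. There is a unique $a\in\mf n^-_\ob$ such that
$(x|a)=\chi(\ov x)$ for all $x\in\mf n_\ob$. Since $\chi$ is a character,
\begin{equation}\label{eq::a}
([\mf n_\oa,\mf n_\ob]\,|\,a)=0 .
\end{equation}
The element $\ov a$ is even, and $(\ad\ov a)^3=0$ on $\g$. So
$\sigma=\exp(c^{-1}\ad\ov a)$ is an automorphism of $\g$ and of $U^c(\g)$. For
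$x\in\mf s$ and $X\in\mf s_\oa$, the relations \eqref{eq::bracket} give
\begin{equation}\label{eq::sigma}
\sigma^{\pm1}(\ov x)=\ov x\pm\frac{(x|a)}{c}z,\qquad
\sigma^{\pm1}(X)=X\pm\frac1c\,\ov{[a,X]}-\frac{([a,a]|X)}{2c^2}z .
\end{equation}
Here we used $([a,X]|a)=-([a,a]|X)$.

Write $M^\sigma$ for the pullback of a module $M$ along $\sigma$. The
automorphism $\sigma$ preserves $A$ and $A'$. It fixes $B$ pointwise, because
$B$ commutes with $\ov a\in A'$. Define $\mf P_c^\eta=(\mf P_c)^\sigma$ and
$\mf F^\eta_c=(\mf F_c)^\sigma=\mc C\otimes\mf P_c^\eta$. Then
\eqref{eq::factor} holds, and for every $B$-module $V$,
\begin{equation}\label{eq::twist}
(V\otimes\mf P_c)^\sigma=V\otimes\mf P_c^\eta .
\end{equation}
By \eqref{eq::sigma}, the $A$-module $\mf F_c^\eta$ is obtained from $\mf F_c$
by adding the scalar $\eta(v)$ to the action of each
$v\in\mf n_\ob\otimes\theta$. With $\mf s$ acting through $\gamma$, it is the
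twisted Fock space of \cite{CCS}.

\begin{lem}\label{lem::gauge}
The automorphism $\sigma$ preserves $\hat{\mf n}_\oa\oplus\C z$. Extend $\chi$
to this subalgebra by $\chi(z)=c$. Then the character
$\chi'=\chi\circ\sigma^{-1}$ vanishes on $\mf n_\ob\otimes\theta$, and
\begin{equation}\label{eq::square}
\chi'(X)=\chi(X)+\frac{([a,a]|X)}{2c}=\zeta_\chi(X)\qquad
\text{for }X\in\mf n_\oa .
\end{equation}
\end{lem}

\begin{proof}
Let $X\in\mf n_\oa$. By \eqref{eq::a} and invariance, the odd element $[a,X]$ is
orthogonal to $\mf n$, so it lies in $\mf n_\ob$. Now \eqref{eq::sigma} gives
every assertion except the second equality in \eqref{eq::square}.

That equality is a comparison with the definition \eqref{eq::zeta}. Let
$X_i\in\mf n_\ob$ be a root vector of weight $\alpha_i$, for $i=1,2$, and put
$\eta_i=(X_i|a)$. By \eqref{eq::a}, $[a,X_i]$ is orthogonal to $\mf n$. Also
$([a,X_i]|H)=\eta_i\alpha_i(H)$ for $H\in\h$. Thus
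$[a,X_i]\in\eta_ih_{\alpha_i}+\mf n_\oa$. For $X=[X_1,X_2]$ we get
\[
[a,X]=[[a,X_1],X_2]+[[a,X_2],X_1]\in
(\alpha_1|\alpha_2)(\eta_1X_2+\eta_2X_1)+[\mf n_\oa,\mf n_\ob].
\]
Therefore $([a,a]|X)=-([a,X]|a)=-2(\alpha_1|\alpha_2)\eta_1\eta_2$, in agreement
with \eqref{eq::zeta}.

Finally, suppose that $([a,a]|X)\neq0$ for a root vector $X\in\mf n_\oa$. The
simple root vectors generate $\mf n$, so
$a\in\sum_{\alpha\in\Delta_\ob}\mf s^{-\alpha}$ by \eqref{eq::a}. Hence $X$ has
weight $\alpha_1+\alpha_2$ for some $\alpha_i\in\Delta_\ob$ with
$[\mf s^{-\alpha_1},\mf s^{-\alpha_2}]\ne0$. An automorphism acting as $-1$ on
$\h$ shows that $[\mf s^{\alpha_1},\mf s^{\alpha_2}]\neq0$. As even root spaces
are one-dimensional, $X=[X_1,X_2]$ with $X_i\in\mf s^{\alpha_i}$. So the
correction term vanishes on all other root vectors.
\end{proof}

\subsection{Proof of Theorem \ref{thm::1}}
Put $\zeta=\zeta_\chi$. By Lemma \ref{lem::gauge} and Proposition
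\ref{prop::untwisted}, $\_\otimes\mf P_c$ is an equivalence
$\mf s\Wmod^\zeta_{\mc C}\to\g\Wmod_c^{\chi'}$. Since $\chi=\chi'\circ\sigma$,
pullback along $\sigma$ is an isomorphism of categories
$\g\Wmod_c^{\chi'}\to\g\Wmod_c^\chi$. By \eqref{eq::twist} the composite is
$\_\otimes\mf P_c^\eta$, which is therefore an equivalence.

(a) If $\dim\h$ is even, then $\mc C=\C$ and $\mf F_c^\eta=\mf P_c^\eta$, so we
are done. If $\dim\h$ is odd, then by \eqref{eq::factor} we must show that
$N\mapsto N\otimes\mc C$ is not full. We have
\[
\Hom_B(N\otimes\mc C,N'\otimes\mc C)
=\Hom_{\mf s}(N,N')\oplus\Hom_{\mf s}(N,N'\otimes\xi),
\]
and the functor reaches only the first summand. Since $N'\otimes\xi\cong\Pi N'$,
the second summand is non-zero when $N'=\Pi N\neq0$. For instance, one may take
$N=U(\mf s)\otimes_{U(\mf n_\oa)}\C_\zeta$.

(b) If $\chi(\mf n_\oa)=0$, then \eqref{eq::square} shows that changing $c$
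multiplies $\zeta$ by a non-zero scalar. Choose $H\in\h$ on which every simple
root of $\mf s_\oa$ takes the value $1$. The automorphism $\exp(t\ad H)$ of
$\mf s$ multiplies every character of $\mf n_\oa$ by $\exp(t)$. For a suitable
$t\in\C$, pullback along it identifies the categories
$\mf s\Wmod^\zeta_{\mc C}$ for the two levels. \qed

\subsection{Example: $\mf s=\mf{osp}(1|2)$}\label{sect::ex}
Realize $\mf s$ by differential operators in one variable $t$, with
$\mf s_\ob=\C t+\C\partial$ and $\mf n=\C\partial+\C\partial^2$. Take $\eta=0$
and $\chi(\partial^2)=1$. Let
\[
N=\C[t]e^{t}\oplus\C[t]e^{-t},
\]
graded by the parity operator $\pi:f(t)\mapsto f(-t)$. The two summands are
non-isomorphic simple ungraded modules, and $\pi$ exchanges them. So $N$ is a
simple object of $\mf s\Wmod^{\zeta_\chi}$.

Let $T$ act as $1$ on the first summand and as $-1$ on the second. Then
$\xi=\sqrt{-1}\,T\pi$ is an odd involution that anticommutes with $t$ and
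$\partial$, so $N$ is a $B$-module. The action map $N\otimes\mc C\to N$ is a
surjection of $B$-modules with non-zero kernel. By Theorem \ref{thm::1} and
\eqref{eq::factor}, $N\otimes\mf F_c^\eta$ is not simple. Thus in odd rank
$\_\otimes\mf F_c^\eta$ need not even preserve simplicity.

\section{Finite SUSY $W$-algebras}\label{sect::W}
We now apply Proposition \ref{prop::Morita} a second time and deduce Theorem
\ref{thm::2}.

\subsection{A Skryabin type equivalence}
Let $\mf a=\bigoplus_k\mf a(k)$ be a finite-dimensional $\Z$-graded Lie
superalgebra, and put $\mf m=\bigoplus_{k<0}\mf a(k)$. Let $\varphi$ be an even
linear form on $\mf a$ that vanishes on $\mf a(k)$ for $k\ne-1$. It restricts to
a character of $\mf m$. Write $\tilde x=x-\varphi(x)$ for $x\in\mf a$. For a
quotient algebra $R$ of $U(\mf a)$ and an $R$-module $M$, put
\[
\Wh(M)=\{v\in M\mid\tilde{\mf m}v=0\},\qquad Q=R/R\tilde{\mf m},\qquad
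\mc W=\Wh(Q).
\]

\begin{thm}\label{thm::Skr}
Assume that no non-zero $u\in\mf m$ satisfies $\varphi([u,\mf a])=0$. Then $\Wh$
is an equivalence from the category of $R$-modules on which $\tilde u$ is
locally nilpotent for all $u\in\mf m_\oa$ to the category of $\mc W$-modules.
Its quasi-inverse is $Q\otimes_{\mc W}\_$, and both functors preserve finite
generation. On these $R$-modules, $\tilde u$ is locally nilpotent for all
$u\in\mf m$.
\end{thm}

\begin{proof}
Let $R_{2k+1}$ be the image in $R$ of $\{\tilde x\mid x\in\mf a(k)\}$. The
identity
\[
[\tilde x,\tilde x']=\widetilde{[x,x']}+\varphi([x,x'])
\]
gives (E2). Choose a basis $u_i\in\mf a(-d_i)$ of $\mf m$, homogeneous for the
parity. By assumption there are $u_i'\in\mf a(d_i-1)$ with $p(u_i')=p(u_i)$ and
$\varphi([u_i,u_j'])=\delta_{ij}$. Then (E1) and (E3) hold for
$y_i=\tilde u_i$, $x_i=\tilde u'_i$ and $w_i=2d_i-1$. By Lemma
\ref{lem::Euler}, $\bigcup_kQ_k$ is a submodule of $Q$. It contains the
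generator, so $Q$ is smooth and Proposition \ref{prop::Morita} applies.

It remains to identify the smooth modules. On a smooth module, every element of
$\tilde{\mf m}$ is clearly locally nilpotent. Conversely, suppose that the even
$y_i$ are locally nilpotent on $M$, and let $v\in M$. Then $v$ is killed by all
but finitely many PBW monomials $y_1^{n_1}\cdots y_m^{n_m}$, where $n_i\le1$ for
odd $y_i$. Since $\tilde{\mf m}\subset U(\mf a)$ is a copy of the graded Lie
superalgebra $\mf m$, every word is a linear combination of PBW monomials of the
same degree. A word of weight $w$ has degree at most $-w/2$. So all words of
large weight kill $v$.
\end{proof}

The conditions of \cite[Theorem 19]{CCS} say that $\varphi$ is supported in
degree $-1$ and that elements $u_i'$ as above exist. That theorem is therefore
the case $R=U(\mf a)$.

\subsection{The algebras $\mc{SW}_c(\mf s,e)$}\label{sect::SUSY}
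Let $\langle F,f,h,e,E\rangle\subseteq\mf s$ be a copy of $\mf{osp}(1|2)$. Here
$E,h,F$ form an $\mf{sl}(2)$-triple, $[e,e]=2E$, $[f,f]=-2F$, $[h,e]=e$ and
$[h,f]=-f$. Grade $\mf s$ and $\g$ by the eigenvalues of $\ad h$, and put
$\mf m=\bigoplus_{k<0}\g(k)$. Define a linear form $\chi^e$ on $\g$ by
\[
\chi^e(\ov x)=(e|x)\quad(x\in\mf s),\qquad\chi^e(\mf s\oplus\C z)=0 .
\]
It is even and supported in degree $-1$. By definition, $\mc{SW}_c(\mf s,e)$ is
the algebra $\mc W\cong\End_R(Q)^{\mathrm{op}}$ attached to $\mf a=\g$,
$\varphi=\chi^e$ and $R=U^c(\g)$.

\begin{cor}\label{cor::SUSY}
The functor $\Wh$ is an equivalence from the category of finitely generated
$U^c(\g)$-modules on which $u-\chi^e(u)$ is locally nilpotent for all
$u\in\mf m_\oa$ to $\mc{SW}_c(\mf s,e)\fmod$.
\end{cor}

\begin{proof}
For homogeneous $u,x\in\mf s$, the relations \eqref{eq::bracket} give
\[
\chi^e([u,\ov x])=([e,u]|x),\quad\chi^e([\ov u,x])=(-1)^{p(x)}([e,u]|x),\quad
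\chi^e([u,x])=\chi^e([\ov u,\ov x])=0 .
\]
So the hypothesis of Theorem \ref{thm::Skr} holds provided $\ad e$ is injective
on $\bigoplus_{k<0}\mf s(k)$. This is the case, because $(\ad e)^2=\ad E$ is
injective there by $\mf{sl}(2)$-theory.
\end{proof}

\subsection{Proof of Theorem \ref{thm::2}}
Suppose that $e$ is principal, that is, $E$ is principal in $\mf s_\oa$. We
first check that $\mf m$ has the form $\hat{\mf n}$. Since $E$ is principal,
$\h=\mf s(0)_\oa$ is a Cartan subalgebra and $\mf s(\pm1)_\oa=0$. Moreover, $E$
and $F$ have non-zero components in all the simple, respectively negative
simple, root spaces of $\mf s_\oa$.

As $\mf s(\pm1)_\oa=0$, the space $\mf s(0)_\ob$ is killed by $\ad e$ and
$\ad f$. Its centralizer in $\mf s_\oa$ is thus an $\h$-stable subalgebra
containing $E$ and $F$, and so it contains $[\mf s_\oa,\mf s_\oa]$. For the
algebras listed in Subsection \ref{sect::basic}, $\mf s_\ob$ has no non-zero
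$[\mf s_\oa,\mf s_\oa]$-invariants unless $\mf s_\oa$ is abelian. Hence
$\mf s(0)=\h$. Therefore $\mf n=\bigoplus_{k<0}\mf s(k)$ is the nilradical of a
triangular decomposition, and $\mf m=\hat{\mf n}$.

The first category in Corollary \ref{cor::SUSY} is now $\g\Wmod^\chi_c$, with
$\chi=\chi^e|_{\hat{\mf n}_\oa}$. Composing the equivalence of that corollary
with the functors of Theorem \ref{thm::1} proves both assertions. \qed

\begin{thebibliography}{HTT08}

\bibitem[AM00]{AM00} A.~Alekseev and E.~Meinrenken, \emph{The non-commutative
Weil algebra}, Invent. Math. \textbf{139} (2000), 135--172.

\bibitem[CC25]{CC25} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker modules and
representations of finite $W$-algebras of queer Lie superalgebras},
arXiv:2512.24030.

\bibitem[CCS]{CCS} C.-W.~Chen, S.-J.~Cheng and U.~R.~Suh, \emph{Whittaker
modules of central extensions of Takiff superalgebras and finite supersymmetric
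$W$-algebras}, arXiv:2410.22819.

\bibitem[Ch93]{Ch93} S.-J.~Cheng, \emph{Representations of central extensions
of differentiably simple Lie superalgebras}, Comm. Math. Phys. \textbf{154}
(1993), 555--568.

\bibitem[CW12]{CW12} S.-J.~Cheng and W.~Wang, \emph{Dualities and
representations of Lie superalgebras}, Grad. Stud. Math. \textbf{144}, Amer.
Math. Soc., 2012.

\bibitem[GG02]{GG02} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy
slices}, Int. Math. Res. Not. (2002), 243--255.

\bibitem[GSS25]{GSS25} N.~Genra, A.~Song and U.~R.~Suh, \emph{Principal SUSY
and nonSUSY $W$-algebras and their Zhu algebras}, 2025.

\bibitem[HTT08]{HTT08} R.~Hotta, K.~Takeuchi and T.~Tanisaki,
\emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math.
\textbf{236}, Birkh\"auser, 2008.

\bibitem[K77]{K77} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26}
(1977), 8--96.

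\bibitem[KT85]{KT85} V.~G.~Kac and I.~T.~Todorov, \emph{Superconformal current
algebras and their unitary representations}, Comm. Math. Phys. \textbf{102}
(1985), 337--347.

\bibitem[Ko78]{Ko78} B.~Kostant, \emph{On Whittaker vectors and representation
theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[Los10]{Los10} I.~Losev, \emph{Quantized symplectic actions and
$W$-algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 35--59.

\bibitem[SX20]{SX20} B.~Shu and H.~Xiao, \emph{Super formal Darboux--Weinstein
theorem and finite $W$-superalgebras}, arXiv:1806.03566.

\bibitem[Skr]{Skr} S.~Skryabin, \emph{A category equivalence}, appendix to
A.~Premet, \emph{Special transverse slices and their enveloping algebras}, Adv.
Math. \textbf{170} (2002), 1--55.

\end{thebibliography}
\end{document}
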